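# Calibrating the DUNE Measurement of the Weak Mixing Angle with the Adler Sum Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrino–electron scattering in the DUNE near detector is expected to give $\sin^2\theta_W$ to about 2%, with hadron production in the beam as the leading systematic error. We show that the beam model can be eliminated. Forward charged-current events fix the neutrino and antineutrino fluxes up to one nuclear constant each, and the Adler sum rule fixes the difference of the two constants. This yields a closed equation for $\sin^2\theta_W$, valid for arbitrary fluxes and for arbitrary nuclear dynamics at energy transfers below 2 GeV. The small high-energy remainder is evaluated from pion and kaon cross sections. For the same seven-year exposure, the statistical error is 0.64%. With an explicit budget of estimated and assumed systematic errors, we project 1.0% from event counting and 0.7% if the electron angle is sharply measured, about half the corresponding existing projections.

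---

Once the weak mixing angle is fixed at the $Z$ pole, the standard model predicts the neutral-current couplings at all lower momentum transfers. Measuring $s_W^2\equiv\sin^2\theta_W$ with neutrinos tests this prediction for interactions that electron beams cannot probe. The most precise such result, from NuTeV [1], has a 0.7% error and lies about $3\sigma$ from expectation, but its interpretation depends on the structure of the iron nucleus. Scattering on electrons has no such ambiguity. There the best result, from CHARM II [2], has a 3.6% error.

De Gouvêa, Machado, Perez-Gonzalez and Tabrizi [3] studied this channel at DUNE, using a simulated flux covariance matrix. For seven years on axis they found 2.07% with a $1^\circ$ angular resolution and 1.27% with perfect resolution. The 2% figure is still the one quoted in a recent review [4]. One can instead leave the flux free and fit the inelasticity distribution, as was done for non-standard couplings in Ref. [5]. This needs milliradian resolution and discards the event rates, which carry most of the information on $s_W^2$.

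Using the rates requires the antineutrino-to-neutrino flux ratio. DUNE's cleanest flux monitor is neutrino–electron scattering itself [6], so another is needed. CHARM II used monitor reactions on a nearly isoscalar target, and argon is not isoscalar. A design study for an earlier near detector [7] quoted about 1% on the ratio from the low-$\nu$ method [8], and a preliminary 0.3% from coherent meson production in a separate fine-grained tracker. The low-$\nu$ method has since been found too model dependent below about 5 GeV for neutrinos and 12 GeV for antineutrinos [9]. Quasielastic scattering on hydrogen at small momentum transfer [10] normalizes only the antineutrino flux.

Here we obtain the ratio from current algebra, in the same argon that records the electrons. The Adler sum rule [11] has been used to constrain nuclear structure functions and proposed as a target for future measurements [12]. To our knowledge it has not been used to calibrate a measurement of $s_W^2$. Our calculation is analytic and involves no detector simulation.

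A neutrino of energy $E$ gives an electron recoil energy $T$ at angle $\theta$ with cross section

$$
\frac{d\sigma}{du}=\frac{2G_F^2m_eE}{\pi}\left(g_1^2+g_2^2u^2\right),\qquad u=1-\frac TE\simeq\frac{T\theta^2}{2m_e},
\tag{1}
$$

up to terms of order $m_e/E$. Let $\Phi_{ma}(E)$ be the time-integrated flux of species $a$ in beam mode $m$, where $m=F$ is neutrino mode and $m=R$ is antineutrino mode. A detector with $\mathcal N$ nuclei of charge $Z$ records

$$
N_m=\mathcal NZ\,\frac{2G_F^2m_e}{\pi}\sum_a\hat\sigma_a\Lambda_{ma},\qquad
\hat\sigma_a=g_1^2+\frac{g_2^2}{3},\qquad
\Lambda_{ma}=\int dE\,E\,\Phi_{ma}
\tag{2}
$$

electrons. Table I lists the couplings and yields. The known radiative corrections [13] must be included in a fit to data, but they matter little for the error propagation. We understand $s_W^2$ as the effective low-energy angle for $\nu_\mu$ scattering.

**Table I.** Couplings at $s_W^2=0.2386$, and event numbers for 75 t of argon and 3.5 years on axis in each mode. The yields are twice the on-axis column of Ref. [3], which covers half of the running time. We treat them as integrated over all $u$.

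| $a$ | $g_1$ | $g_2$ | $\hat\sigma_a$ | $d\ln\hat\sigma_a/d\ln s_W^2$ | mode $F$ | mode $R$ |
|---|---|---|---|---|---|---|
| $\nu_\mu$ | $s_W^2-\frac12$ | $s_W^2$ | 0.0873 | $-0.994$ | 27,248 | 4,050 |
| $\bar\nu_\mu$ | $s_W^2$ | $s_W^2-\frac12$ | 0.0797 | $+0.907$ | 2,476 | 20,270 |
| $\nu_e$ | $s_W^2+\frac12$ | $s_W^2$ | 0.5645 | $+0.692$ | 2,894 | 1,258 |
| $\bar\nu_e$ | $s_W^2$ | $s_W^2+\frac12$ | 0.2388 | $+0.969$ | 384 | 830 |
| total | | | | | 33,002 | 26,408 |

To measure the $\Lambda_{ma}$, consider inclusive charged-current scattering with energy transfer $\omega$, momentum transfer $Q^2$ and lepton energy $E'=E-\omega$. Write $h=+$ for neutrinos and $h=-$ for antineutrinos. For any unpolarized target and a massless lepton [11],

$$
\frac{d^2\sigma_h}{d\omega\,dQ^2}=\frac{G_F^2}{2\pi}\frac{E'}{E}\left\{W_2^h+\frac{Q^2}{4EE'}\Big[2W_1^h-W_2^h+h(E+E')W_3^h\Big]\right\}.
\tag{3}
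$$

The structure functions $W_i^h(\omega,Q^2)$ include the quark mixing factors, and we leave them arbitrary. The muon mass is restored in the Supplemental Material.

The term in square brackets is the source of the model dependence of the low-$\nu$ method. We project it out. In a window $Q^2=xQ_0^2$, $0<x<1$, weight the event density $n$ with

$$
k(x)=9-36x+30x^2,\qquad \int_0^1k\,dx=1,\qquad \int_0^1xk\,dx=\int_0^1x^2k\,dx=0 .
$$

Equation (3) then gives

$$
\rho_h(E,\omega)\equiv\frac{E}{E'}\int_0^1dx\,k(x)\frac{d^3n_h}{dE\,d\omega\,dQ^2}
=\mathcal N\frac{G_F^2}{2\pi}\,\Phi_h(E)\big[F_h(\omega)+\epsilon_h(E,\omega)\big],
\tag{4}
$$

where $F_h(\omega)=\int_0^1dx\,k(x)W_2^h(\omega,xQ_0^2)$. The residual $\epsilon_h$ vanishes as $Q_0^2\to0$. It also vanishes for a finite window if the square bracket is linear in $Q^2$. We set it to zero for now and include it in the error budget. The measured distribution is then a function of $E$ times a function of $\omega$.

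Choose a cutoff $\omega_c=2$ GeV, below the charm threshold of 2.3 GeV on a free nucleon, and define two nuclear constants

$$
K_h=\int_0^{\omega_c}d\omega\,F_h(\omega).
$$

We keep only events with $\omega<\omega_1(E)\equiv\min(E/2,\omega_c)$. Those with $E>2\omega_c$ cover the whole range of $\omega$, so they measure

$$
r_h(\omega)\equiv\frac{\int_{2\omega_c}^\infty dE\int_0^{\omega}d\omega'\rho_h}{\int_{2\omega_c}^\infty dE\int_0^{\omega_c}d\omega'\rho_h}=\frac1{K_h}\int_0^\omega d\omega'F_h .
\tag{5}
$$

The flux has canceled in this ratio. Dividing by $r_h$ restores the part of the response that is cut away at lower energies:

$$
M_{ma}\equiv\int dE\,\frac{E}{r_h(\omega_1)}\int_0^{\omega_1}d\omega\,\rho_{ma}(E,\omega)=\mathcal N\frac{G_F^2}{2\pi}K_h\Lambda_{ma}.
\tag{6}
$$

Thus $M_{ma}$ is built from data alone, and it is proportional to the flux moment in Eq. (2) for any spectrum that extends above 4 GeV. The same $K_h$ applies in both beam modes and, by lepton universality, to both flavors.

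The two constants are related by the Adler sum rule. For the currents of the $u$, $d$ and $s$ quarks it states that, at every fixed $Q^2$ [11],

$$
\int_0^\infty d\omega\,\big(W_2^+-W_2^-\big)=2|V_{ud}|^2(n_d-n_u)+2|V_{us}|^2(n_s-n_u)\equiv\mathcal A ,
\tag{7}
$$

where $n_q$ are the net quark numbers of the target. It follows from an equal-time commutator and an unsubtracted dispersion relation. It requires neither isospin symmetry nor an impulse approximation.

For $^{40}$Ar, $(n_u,n_d,n_s)=(58,62,0)$. With $|V_{ud}|^2=0.948$ and $|V_{us}|^2=0.0503$, this gives $\mathcal A=7.58-5.83=1.75$. Strangeness production by antineutrinos offsets most of the neutron excess and cannot be omitted.

Since $\mathcal A$ does not depend on $Q^2$ and $k$ integrates to one, Eq. (7) holds for $F_+-F_-$ as well. Rapid variations of $W_2$ inside the window, from nuclear form factors or Pauli blocking, therefore have no effect. We obtain

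$$
K_+-K_-=\mathcal A-\tau\equiv\Delta,\qquad \tau=\int_{\omega_c}^\infty d\omega\,(F_+-F_-).
\tag{8}
$$

Giant resonances, quasielastic and two-nucleon knockout, and the prominent baryon resonances all lie below $\omega_c$ and need no modeling. The remainder $\tau$ is related to pion and kaon total cross sections by the forward-lepton theorem [14]. In the Supplemental Material we estimate

$$
\tau=-0.08\pm0.20,\qquad \Delta=1.83\pm0.20,\qquad \bar K\equiv\tfrac12(K_++K_-)\approx40 .
$$

An 11% error on $\Delta$ thus becomes a 0.5% error on $K_+/K_-$.

We can now eliminate both the fluxes and the nuclear constants. Let $S_{mh}(s_W^2)=\sum_a\hat\sigma_aM_{ma}$, summed over the two flavors with sign $h$. Substituting Eq. (6) into Eq. (2) gives

$$
N_m=4Zm_e\left(\frac{S_{m+}}{K_+}+\frac{S_{m-}}{K_-}\right),\qquad m=F,R .
\tag{9}
$$

These two equations are linear in $1/K_\pm$. Solving them and imposing Eq. (8) gives our main result,

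$$
\boxed{\;
\frac{1}{N_FS_{R-}-N_RS_{F-}}-\frac{1}{N_RS_{F+}-N_FS_{R+}}
=\frac{\Delta}{4Zm_e\,\big(S_{F+}S_{R-}-S_{F-}S_{R+}\big)}\; }
\tag{10}
$$

in which the only unknown is $s_W^2$. The exposure, the fiducial mass and $G_F$ have also canceled. Equation (10) is exact at leading electroweak order in the limit of massless leptons and a narrow window.

For pure $\nu_\mu$ and $\bar\nu_\mu$ beams it reduces to

$$
\hat\sigma_{\nu_\mu}\frac{M_F}{N_F}-\hat\sigma_{\bar\nu_\mu}\frac{M_R}{N_R}=\frac{\Delta}{4Zm_e}.
$$

The derivatives of the two $\hat\sigma$ with respect to $s_W^2$ are $\frac83s_W^2-1$ and $\frac83s_W^2-\frac13$. The left side therefore decreases strictly for $\frac18<s_W^2<\frac38$, and the solution in that range is unique.

For the actual mixed beams we linearize Eq. (9). With $\kappa=\ln(K_-/K_+)$, Table I gives

$$
\delta\ln\frac{N_F}{N_R}=-1.288\,\frac{\delta s_W^2}{s_W^2}+0.712\,\delta\kappa .
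\tag{11}
$$

The first coefficient includes the dilution by wrong-sign and electron-flavor neutrinos; it would be $-1.90$ for pure beams.

Three errors enter. Subtracting a background $(B-1)N_m$ makes the variance of each count $BN_m$. The calibration error $\delta_\kappa$ covers both $\Delta$ and any bias of $M_{m+}/M_{m-}$ common to the two modes. The remaining error on $N_F/N_R$, mostly from the electron-flavor fluxes, is $\delta_e$. Since $(1/N_F+1/N_R)^{1/2}=0.826\%$, the relative error on $s_W^2$ from counting is

$$
\sigma_N^2=(0.641\%)^2B+(0.553\,\delta_\kappa)^2+(0.777\,\delta_e)^2 .
\tag{12}
$$

If all fluxes were known exactly, the best use of the two counts would replace 0.641% by 0.632%. The single relation (8) thus supplies nearly all the flux information that a counting measurement can use.

Table II gives our budget for $\delta_\kappa$, which totals 1.0%. We take $\delta_e=0.4\%$ and, for counting, $B=1.3$. These inputs are explained in the Supplemental Material.

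**Table II.** Contributions to the calibration error, for $Q_0^2=0.08\ \mathrm{GeV}^2$.

| Source | $\delta_\kappa$ | Status |
|---|---|---|
| Remainder $\tau$ | 0.5% | estimated from hadron data |
| Charged-current statistics | 0.5% | estimated |
| Muon mass | 0.4% | estimated |
| Finite window | 0.2% | estimated |
| Detector response | 0.5% | assumed tolerances |
| Charge-odd QED effects | 0.3% | allowance |
| Sum in quadrature | 1.0% | |

So far the electron angle has served only to reject background. If it is sharply measured, the mean $\bar u_m$ of $u$ in each mode adds information. By Eq. (1), this mean does not depend on the shapes of the spectra. The difference $\bar u_F-\bar u_R$ changes by $0.240\,\delta s_W^2/s_W^2$, and with a background flat in $u$ it determines $s_W^2$ with relative error $\sigma_u$. It is almost uncorrelated with the counts, so the two combine as

$$
\sigma_u^2=(0.994\%)^2\big[1+1.045(B-1)\big],\qquad \sigma^{-2}\simeq\sigma_N^{-2}+\sigma_u^{-2}.
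\tag{13}
$$

A sharp angle also confines the signal to $u<1$, a third of the window assumed for counting, so that $B=1.1$.

**Table III.** Projected relative error on $s_W^2$. Our benchmarks are in bold.

| $B$ | $\delta_\kappa$ | $\delta_e$ | Counting | With sharp angles |
|---|---|---|---|---|
| 1 | 0 | 0 | 0.64% | 0.54% |
| 1.1 | 1% | 0.4% | 0.92% | **0.69%** |
| 1.3 | 1% | 0.4% | **0.97%** | 0.74% |
| 2 | 1% | 0.4% | 1.11% | 0.87% |
| 2 | 2% | 1% | 1.63% | 1.07% |
| Ref. [3] | | | 2.07% (at $1^\circ$) | 1.27% |

Table III shows the results. The benchmarks correspond to $\delta s_W^2=0.0023$ and $0.0017$. The second is close to the NuTeV error, in a purely leptonic channel. Under the same conditions the angular moment alone gives 1.04%, so the calibration is valuable even for an ideal detector.

These numbers are projections and depend on the stated inputs, some of which only the experiment can verify. The improvement itself has a wide margin. It survives in the last of our rows, where the background equals the signal and both systematic errors are at least doubled. At the counting benchmark, $\delta_\kappa$ would have to reach 3.5% to bring the error back to 2.07%. Our calibration is less precise than the preliminary 0.3% suggested for an auxiliary tracker [7]. If that were realized, Eq. (12) would give 0.81% in place of 0.97%.

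In summary, forward charged-current events and the Adler sum rule turn the two neutrino–electron counts at DUNE into a measurement of the weak mixing angle. It needs no model of the beam or of the low-energy nuclear response, and no second target. The projected precision is 0.7–1.0%, about twice as good as previously estimated for the same detector and exposure.

## Supplemental Material

We first derive the coefficients in Eqs. (11)–(13), then evaluate the remainder of the sum rule, and finally go through the error budget.

Let $w_{ma}$ be the fraction of events in mode $m$ that come from species $a$. The slopes $\alpha_m=\sum_aw_{ma}\,d\ln\hat\sigma_a/d\ln s_W^2$ are $\alpha_F=-0.6808$ and $\alpha_R=0.6070$. Neutrinos, as opposed to antineutrinos, produce fractions 0.9133 and 0.2010 of the events in the two modes. A common rescaling of $K_\pm$ cancels in $N_F/N_R$, so the differences of these two pairs of numbers give Eq. (11). For known fluxes, the Poisson information of the two counts is $\sum_mN_m\alpha_m^2=2.502\times10^4$, which corresponds to 0.632%.

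For species $a$ the density of $u$ is $1-\beta_a+3\beta_au^2$, with $\beta_a=g_2^2/(3\hat\sigma_a)$. In the order of Table I,

$$
\beta_a=(0.2174,\ 0.2858,\ 0.0336,\ 0.7616),\qquad
\ell_a\equiv\frac{d\ln g_2^2}{d\ln s_W^2}=(2,\ -1.826,\ 2,\ 0.646).
$$

With $\beta_m=\sum_aw_{ma}\beta_a$, integration over $u$ gives

$$
\bar u_m=\frac12+\frac{\beta_m}4,\qquad
\mathrm{Var}_m(u)=\frac13+\frac{4\beta_m}{15}-\bar u_m^2,\qquad
\frac{d\bar u_m}{d\ln s_W^2}=\frac14\sum_aw_{ma}\beta_a(\ell_a-\alpha_m).
$$

| mode | $\beta_m$ | $\mathrm{Var}_m(u)$ | $d\bar u_m/d\ln s_W^2$ | $d\bar u_m/d\kappa$ |
|---|---|---|---|---|
| $F$ | 0.2127 | 0.0841 | $+0.1190$ | $-0.0030$ |
| $R$ | 0.2782 | 0.0831 | $-0.1210$ | $-0.0052$ |

After a flat background is subtracted, the variance of the sample mean is

$$
\frac1{N_m}\Big\{\mathrm{Var}_m(u)+(B-1)\big[\tfrac1{12}+(\bar u_m-\tfrac12)^2\big]\Big\}.
$$

Adding the two modes and dividing by $0.240^2$ gives Eq. (13). The background, $\kappa$ and the electron-flavor fluxes correlate the two estimates of $s_W^2$ slightly. At the sharp-angle benchmark the correlation coefficient is about 0.02, and including these effects changes 0.69% to 0.70%.

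We turn to the remainder $\tau$. Above $\omega_c$ the structure functions vary slowly across the window, so $F_h$ is the value of $W_2^h$ at $Q^2=0$. Partial conservation of the axial current (PCAC) gives [11, 14]

$$
F_+-F_-\simeq\frac{2}{\pi\omega}\Big[|V_{ud}|^2f_\pi^2\big(\sigma_{\pi^+\mathrm{Ar}}-\sigma_{\pi^-\mathrm{Ar}}\big)+|V_{us}|^2f_K^2\big(\sigma_{K^+\mathrm{Ar}}-\sigma_{K^-\mathrm{Ar}}\big)\Big].
$$

For $f_\pi=92.1$ MeV and $f_K=110.1$ MeV, the factors $2f^2/\pi$ are $0.01387\ \mathrm{mb}^{-1}$ and $0.01982\ \mathrm{mb}^{-1}$.

For a meson $P$ on a nucleon of mass $m_N$, the fit of Ref. [15] is

$$
\sigma_{P^-N}-\sigma_{P^+N}=2R_2\,(s/s_M)^{-\eta},\qquad s_M=(m_P+m_N+2.1206\ \mathrm{GeV})^2 .
$$

Here $\eta=0.5486$, and $R_2=1.767$, $3.408$ and $1.826$ mb for $\pi p$, $Kp$ and $Kn$. Put $s=m_P^2+m_N^2+2m_N\omega$ and $d=(m_P^2+m_N^2)/(2m_N\omega_c)$. Expanding in $d$,

$$
\int_{\omega_c}^\infty\frac{d\omega}{\omega}\big(\sigma_{P^-N}-\sigma_{P^+N}\big)
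=2R_2\left(\frac{s_M}{2m_N\omega_c}\right)^{\eta}\sum_{j\ge0}\binom{-\eta}{j}\frac{d^{\,j}}{\eta+j},
$$

which equals 10.7, 22.9 and 12.3 mb in the three cases. Summing over 18 protons and 22 neutrons gives $\tau=\xi_\pi\tau_\pi-\xi_K\tau_K$, with

$$
\tau_\pi=0.948\times0.01387\times4\times10.7=0.56,
$$

$$
\tau_K=0.0503\times0.01982\times(18\times22.9+22\times12.3)=0.68 .
$$

The factors $\xi$ describe departures from this free-nucleon estimate. The largest is shadowing. For a uniform sphere of radius $R=4.4$ fm and density $n_0=0.11\ \mathrm{fm}^{-3}$, the Glauber formula reduces a small cross-section difference by $3\int_0^1dt\,t^2e^{-\sigma n_0Rt}$. This is 0.37 for pions ($\sigma=28$ mb) and 0.47 for kaons (21 mb). Shadowing may be incomplete near $\omega_c$.

In addition, PCAC is approximate, particularly for kaons, and the fit is used below its nominal range $\sqrt s\ge5$ GeV. We therefore let each $\xi$ vary independently and uniformly between 0.3 and 1.1. This range is a judgment and not a bound. It gives $\tau=-0.08\pm0.20$. For comparison, a full 100% error on each of $\tau_\pi$ and $\tau_K$ would raise $\delta_\kappa$ to 2.4% and the counting result to 1.5%.

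The constant $\bar K$ is determined by the data through Eq. (9), and we need its size only to forecast errors. For an average pion–argon cross section of 1.1 b, PCAC gives the pion-production part as

$$
0.948\times0.01387\times1100\times\int_{m_\pi}^{\omega_c}d\omega\,\frac{\sqrt{\omega^2-m_\pi^2}}{\omega^2}\approx34,
$$

since the integral is 2.36. Fermi and Gamow–Teller transitions add roughly $4(1+g_A^2)\approx10$ for neutrinos, with $g_A=1.27$ the nucleon axial coupling. Strangeness production adds roughly 5 for antineutrinos. We use $\bar K=40$. Because $\kappa\simeq-\Delta/\bar K$,

$$
\delta\kappa\simeq-\frac{\delta\Delta}{\bar K}+\frac{\Delta}{\bar K}\,\frac{\delta\bar K}{\bar K}.
$$

The first term is the 0.5% in Table II. The second shows that errors common to the two signs are suppressed by $\Delta/\bar K\approx0.05$.

To restore the muon mass, add $q^\mu q^\nu W_4+\frac12(v^\mu q^\nu+q^\mu v^\nu)W_5$ to the hadronic tensor, where $v$ is the target four-velocity. The scalar product of the two lepton momenta is $X=(Q^2+m_\mu^2)/2$. Contraction with the lepton tensor replaces the braces in Eq. (3) by

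$$
W_2+\frac{X(2W_1-W_2+m_\mu^2W_4)-m_\mu^2EW_5}{2EE'}
+h\,\frac{E+E'}{4EE'}\,(Q^2-Q_*^2)\,W_3,\qquad Q_*^2=\frac{m_\mu^2\omega}{E+E'} .
$$

The term odd in $h$ still has a zero, now at $Q_*^2$. We therefore start the window at the physical boundary $Q^2\simeq m_\mu^2\omega/E'$ and use the weight that evaluates the least-squares quadratic at $Q_*^2$. It reduces to $k$ for $m_\mu=0$. For $\omega\le E/2$, the point $Q_*^2$ lies at most $\frac23m_\mu^2$ outside the window.

The remaining mass terms are enhanced by the pion pole. With $D=Q^2+m_\pi^2$, PCAC makes the longitudinal current proportional to $v^\mu+\omega q^\mu/D$. Then $W_4=\omega^2W_2/D^2$ and $W_5=2\omega W_2/D$, so that $W_2$ is multiplied by the known factor [14]

$$
C=1-\frac{m_\mu^2\omega}{E'D}+\frac{X}{2EE'}\left(\frac{m_\mu^2\omega^2}{D^2}-1\right).
$$

For strangeness-changing channels $m_K$ replaces $m_\pi$. This factor is to be divided out. Typically $1-C\approx0.57\,\omega/E'\approx0.1$. It affects $\kappa$ mainly because the channel fractions differ between the two signs, by amounts of order $7.6/\bar K\approx0.2$. A 20% error on the correction then gives $0.1\times0.2\times0.2=0.4\%$. The mass terms fall at least as fast as $1/E$ at fixed $\omega$ and $Q^2$, so the factorization in Eq. (4) tests this correction on data.

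We expect the finite-window residual to be dominated by the quasielastic $W_3$ term, which Pauli blocking makes non-polynomial. For 40 free nucleons, its contribution to the neutrino–antineutrino difference at the edge of the window is $40\,g_A\mu_VQ_0^2/(m_N\bar E)=6.8$. Here $\mu_V=4.71$ is the isovector magnetic moment and $\bar E\approx3$ GeV is the mean beam energy. Blocking and form factors roughly halve this value. In a Fermi gas the term grows as $x^{3/2}$, and $\int_0^1kx^{3/2}dx=-2/105$. The residual is about 0.07, or 0.2% of $\bar K$.

For the charged-current statistics, Eqs. (2) and (3) give the number of forward events per electron event as

$$
\frac{\bar KQ_0^2}{4Zm_e\hat\sigma_a\bar E}\approx330\ \ (\nu_\mu),\qquad 360\ \ (\bar\nu_\mu).
$$

The nominal samples are thus $n_+\approx1.0\times10^7$ and $n_-\approx0.8\times10^7$. Weighting increases their variance by a factor $\Gamma$. The kernel alone costs $\int k^2dx=9$, rising to 18 at the largest displacement of $Q_*^2$.

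To estimate $\Gamma$ we take $\overline{E^2}/\bar E^2=2$, a tenth of the flux above 4 GeV, a typical $(1-r_h)/r_h$ of 0.2, and a factor 1.5 for the other weights. These beam properties enter only the error estimate. The integral in Eq. (6) contributes about $12\times2\times1.5=36$, and the measurement of $r_h$ about $18\times0.2\times1.5/0.1=54$. Rounding up to $\Gamma=100$ gives $[\Gamma(1/n_++1/n_-)]^{1/2}\approx0.5\%$.

Equation (4) is written in true kinematic variables, so the detector response must be calibrated. The entry in Table II is the quadratic sum of the following assumed tolerances.

| Quantity | Tolerance | Effect on $\kappa$ |
|---|---|---|
| $\nu$–$\bar\nu$ difference in mean energy bias | 10 MeV | $10\ \mathrm{MeV}/\bar E=0.33\%$ |
| $\nu$–$\bar\nu$ difference in hadronic scale at $\omega_c$ | 1% | $1\%\times\omega_cF(\omega_c)/\bar K=0.3\%$ |
| $\mu^-/\mu^+$ acceptance ratio | 0.2% | 0.2% |
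| Muon/electron efficiency ratio | 2% | $2\%\times\Delta/\bar K=0.1\%$ |

Energy carried by unseen neutrons can be checked in the same data. At $Q^2=0$ the lepton tensor is proportional to $q^\mu q^\nu$, so the hadronic final state at fixed $\omega$ does not depend on $E$. Any class $j$ of reconstructed hadronic states therefore has a forward muon spectrum proportional to $\int d\omega\,F_{hj}(\omega)\Phi_h(E'+\omega)$. Missing energy appears as a displacement of this spectrum from that of a fully reconstructed class, such as coherent pion production.

The nuclear Coulomb field shifts the $\mu^-$ and $\mu^+$ energies in opposite directions by about 7 MeV. This is a calculable effect of order 0.5%. We have not computed the other charge-odd radiative corrections, whose natural size is $\alpha/\pi$, and we allow 0.3% for them.

The electron-flavor fluxes follow from charged-current electron events by lepton universality. Liquid argon does not measure the electron charge, so $\nu_e$ and $\bar\nu_e$ must be separated statistically, using hadronic templates from sign-selected muon events. We assume independent 3% errors on the four electron-to-muon flux ratios. The event fractions are 0.088 and 0.012 in mode $F$ and 0.048 and 0.031 in mode $R$, so this gives 0.32% on $N_F/N_R$. A common 5% error adds 0.10%. We allow a further 0.2% for mode-dependent errors in efficiency and background subtraction, which are not part of the fit in Ref. [3]. The total is $\delta_e\approx0.4\%$.

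Finally, Eq. (3) gives the background from $\nu_e$ charged-current events with no visible hadrons. A cut $T\theta^2<c$ accepts $Q^2<cE$. If $f$ is the integral of $W_2^+$ over these final states, there are $fc/(4Zm_e\hat\sigma_{\nu_e})$ background events per $\nu_e$–electron event. For $f\approx12$ and $c=3$ MeV this is 1.7, or 15% of the total signal in neutrino mode, and the fraction is smaller in antineutrino mode. The choice $B=1.3$ leaves the same amount again for misidentified neutral pions, and is comparable to the pessimistic background of Ref. [5]. A resolution of $1^\circ$ calls for a wider cut or some loss of signal, which the rows with $B=2$ in Table III are meant to cover.
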